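\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\St}{\mathcal S}

\begin{document}
\title[Convergent expansion of radial solutions]
{Convergent expansion of radial solutions for supercritical biharmonic and polyharmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for $m=2,3$ and every supercritical $p$, each positive radial solution of $(-\Delta)^m\phi=\phi^p$ is given near infinity by a convergent series. From the Joseph--Lundgren exponent onwards, we also find the signs of its first terms, which shows that the known biharmonic expansion is sharp. In that range, the results hold for every $m$ if the solution lies below the singular one. This condition cannot be dropped when $m\geq 12$.
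\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behavior at infinity of positive radial solutions of
\begin{equation}\label{pde}
(-\Delta)^m\phi(x)=\phi(x)^p,\qquad x\in\R^n.
\end{equation}
Throughout, $m\geq1$ is an integer, $n>2m$ and $p>\frac{n+2m}{n-2m}$. For $m=2$, Karageorgis \cite{K2} found finitely many terms of an asymptotic expansion. We continue it to a convergent series, determine the signs of its terms, and examine how far the result extends to other $m$.

To describe what is known, set
\[
\mu=\frac{2m}{p-1},\qquad \ell=\frac{n-2m}{2}-\mu>0,\qquad Q(\alpha)=\prod_{j=0}^{m-1}(\alpha+2j)(n-2-2j-\alpha).
\]
Then $\Phi=Q(\mu)^{1/(p-1)}r^{-\mu}$, with $r=|x|$, is a singular solution. Linearizing about it leads to the characteristic equation
\begin{equation}\label{char}
q(\la)\equiv\frac{Q(\mu-\la)}{Q(\mu)}=p,
\end{equation}
whose solutions we simply call \emph{roots}. The Joseph--Lundgren exponent $p_c\leq\infty$ is defined by the property that $q(-\ell)\geq p$ exactly when $p\geq p_c$. In that range there are two roots
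\[
-\ka\ga\leq-\ga\qquad\text{in }(-2\ell,0),
\]
and $\ka=1$ only when $p=p_c$; see Lemma \ref{roots}. In \cite{K2}, these roots are called $\la_2$ and $\la_3$, and $p_k$ is the exponent for which $\ka=k$.

In the second-order case, all positive radial solutions satisfy $\phi/\Phi\to1$. They oscillate about $\Phi$ when $p<p_c$ and stay below it when $p\geq p_c$ \cite{Wang}. Finite expansions in the latter range are due to Li \cite{Li} and to Gui, Ni and Wang \cite{GNW}.

In the fourth-order case, existence, uniqueness up to scaling and the limit $\phi/\Phi\to1$ were proved by Gazzola and Grunau \cite{GG}. Solutions oscillate when $p<p_c$ \cite{FGK,GW}, while $\phi/\Phi$ is increasing when $p\geq p_c$ \cite{K1}. In the latter range, Winkler \cite{Win} found the exact order of $\Phi-\phi$, and Karageorgis \cite{K2} expanded $\phi/\Phi$ up to an error $O(r^{-(\ka+1)\ga})$, with an extra factor $\log r$ when $\ka$ is an integer. In the sixth-order case, Nguyen \cite{Ng} constructed solutions with a two-term expansion for $p\geq p_c$.

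These results do not say whether the expansion continues to a convergent series. Nor do they say whether its later terms, in particular the logarithms at $p=p_k$, are really present. Our main result settles both points.

\begin{theorem}\label{main}
Let $m\geq1$ and $p\geq p_c$. For each $\alpha>0$, there is exactly one positive radial solution of \eqref{pde} with $\phi(0)=\alpha$ and $\phi\leq\Phi$. It has the following properties.
\begin{itemize}
\item[(a)] There is a positive measure $\rho$ on $(0,\infty)$ of mass $\mu/\ga$ such that
\begin{equation}\label{rep}
\frac{\phi(r)}{\Phi(r)}=\exp\Bigl(-\int\log(1+tr^{-\ga})\,d\rho(t)\Bigr)\qquad\text{for all }r>0.
\end{equation}
In particular, $\phi/\Phi$ is a completely monotone function of $r^{-\ga}$.

\item[(b)] Let $\Lambda$ be the additive semigroup generated by the $m+1$ roots with real part at most $-\ga$. There are polynomials $P_\nu$ such that
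\begin{equation}\label{series}
\frac{\phi(r)}{\Phi(r)}=1+\sum_{\nu\in\Lambda}P_\nu(\log r)\,r^{\nu}.
\end{equation}
The series is asymptotic, and it converges absolutely and uniformly for large $r$. Unless $\nu$ is a root, $P_\nu$ is determined by the earlier terms through \eqref{rec}.

\item[(c)] Put $k=\lfloor\ka\rfloor$ and $y=r^{-\ga}$. If $\ka$ is not an integer, the sum in \eqref{series} contains
\begin{equation}\label{c1}
\sum_{j=1}^k a_jy^j+By^\ka+a_{k+1}y^{k+1}-pa_1B\,y^{\ka+1},
\end{equation}
where $(-1)^ja_j>0$ for $j\leq k$, $(-1)^{k+1}B>0$ and $(-1)^ka_{k+1}>0$. If $\ka=k\geq2$, it contains
\begin{equation}\label{c2}
\sum_{j=1}^{k-1}a_jy^j+(B\log r+a_k)y^k+(-pa_1B\log r+a_{k+1})y^{k+1},
\end{equation}
where $(-1)^ja_j>0$ for $j<k$ and $(-1)^kB>0$. If $\ka=1$, it contains
\begin{equation}\label{c3}
(B\log r+a_1)y+\bigl(-\tfrac p2B^2(\log r)^2+B'\log r+a_2\bigr)y^2,
\end{equation}
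where $B<0$. In each case, all remaining terms have $\Re\nu<-\ka\ga$. If $m\leq3$, they have $\Re\nu<-(\ka+1)\ga$.
\end{itemize}
\end{theorem}

For $m=2$, this shows that the logarithm is present at every $p_k$, and that the error terms of \cite{K2} are attained for all $p>p_c$. As an illustration, take $m=1$, $n=16$ and $p=2$. Then $\ga=4$, $\ka=3/2$, and the solution $24(r^2+2)/(r^2+1)^2$ has $\phi/\Phi=1-y+2y^{3/2}-3y^2+4y^{5/2}-\cdots$.

One would like to have an expansion for every positive radial solution, without the conditions $\phi\leq\Phi$ and $p\geq p_c$. We obtain one for $m=2,3$, and we show that this is impossible for $m\geq12$.

\begin{theorem}\label{low}
Let $m\in\{2,3\}$. A positive radial solution $\phi$ of \eqref{pde} is determined by $\phi(0)$.
\begin{itemize}
\item[(a)] If $p\geq p_c$, then $\phi\leq\Phi$, so Theorem \ref{main} applies.
\item[(b)] If $p<p_c$, then $\phi$ has a convergent expansion \eqref{series}, with $\Lambda$ generated by the $m+1$ roots of negative real part. Two of these are $-\ell\pm i\om$, where $\om>0$, and
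\[
\phi/\Phi=1+ar^{-\ell}\cos(\om\log r+\vartheta)+O(r^{-2\ell})\qquad\text{with }a\neq0.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{high}
Let $m\geq12$ and let $n$ be sufficiently large. For some $p>p_c$, there are a positive radial solution $\phi$ of \eqref{pde} and a nonconstant periodic function $w_*$ such that $\phi(r)/\Phi(r)-w_*(\log r)\to0$ as $r\to\infty$.
\end{theorem}

Thus both uniqueness up to scaling and the limit $\phi/\Phi\to1$ can fail. We do not know whether the condition $\phi\leq\Phi$ is redundant for $4\leq m\leq11$, and we prove nothing about $p<p_c$ for $m\geq4$. Theorem \ref{high} was suggested by the log-periodic solutions of $u^{(m)}=u^p$. Kozlov \cite{Ko} found these for large $m$ by Hopf bifurcation, and Astashova and Vasilev \cite{AV} found them for all $m\geq12$.

Theorem \ref{main} is proved in section \ref{exp}, by writing \eqref{pde} as a convolution equation. For integer $p$, this is the fixed point equation of a smoothing transform. In that setting, complete monotonicity and the moment obstruction that gives $B\neq0$ are classical \cite{KP,DL,Gu}. To reach all real $p$, we show that the equation preserves the functions \eqref{rep}, which are Laplace transforms of generalized gamma convolutions \cite{Bo}. The convergence of \eqref{series} is an instance of the Lyapunov and Poincar\'e--Dulac theory, for which we give a direct proof. Theorems \ref{low} and \ref{high} are proved in section \ref{all}, and section \ref{facts} contains the facts about $q$ that we use along the way.

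\section{Expansion at infinity}\label{exp}
Put $s=\log r$ and $w(s)=\phi(r)/\Phi(r)$. For $r>0$, equation \eqref{pde} becomes
\begin{equation}\label{ode}
q(\d_s)w=w^p,\qquad q(\la)=\prod_{j=0}^{m-1}\Bigl(1-\frac{\la}{b_j}\Bigr)\Bigl(1+\frac{\la}{c_j}\Bigr),
\end{equation}
where $b_j=\mu+2j$ and $c_j=b_j+2\ell$. Rescaling $\phi$ amounts to translating $w$.

Let $\K$ be the product of the $2m$ averaging operators $(1-\d_s/b_j)^{-1}$ and $(1+\d_s/c_j)^{-1}$. Explicitly,
\[
\K v(s)=\E\,v(s+\xi)=\int K(\sigma-s)v(\sigma)\,d\sigma,\qquad \xi=\sum_{j=0}^{m-1}\Bigl(\frac{e_j}{b_j}-\frac{e_j'}{c_j}\Bigr),
\]
with independent standard exponential variables $e_j,e_j'$. We have $\E\xi>0$ and
\begin{equation}\label{kernel}
0<K(\sigma)\leq C\min(e^{-\mu\sigma},e^{c_0\sigma}),\qquad \K e^{\la s}=\frac{e^{\la s}}{q(\la)}\quad\text{for }-c_0<\la<\mu.
\end{equation}
A \emph{profile} is a bounded positive solution of $w=\K w^p$ on $\R$. A profile solves \eqref{ode}, and its derivatives of order up to $2m+1$ are bounded. Applying $1-\d_s/b_0$ to $w=\K w^p$ shows that $e^{-\mu s}w$ is decreasing.

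\begin{lemma}\label{corr}
Every positive solution of \eqref{ode} on $\R$ is a profile. The positive radial solutions of \eqref{pde} correspond exactly to the profiles with $w(-\infty)=0$.
\end{lemma}

\begin{proof}
Test \eqref{ode} with $\chi^N$, where $\chi$ is any translate of a fixed bump function and $N$ is large. By H\"older's inequality,
\[
\int w^p\chi^N\leq C\int w\chi^{N-2m}\leq C\Bigl(\int w^p\chi^N\Bigr)^{1/p}.
\]
So $w^p$ and $w$ are uniformly locally integrable, and $\K w^p$ is bounded. The difference $w-\K w^p$ is a uniformly locally integrable combination of the functions $e^{b_js}$ and $e^{-c_js}$, hence zero. If $w$ comes from a solution of \eqref{pde}, then clearly $w(-\infty)=0$.

Conversely, let $w$ be a profile with $w(-\infty)=0$. Its derivatives of order less than $2m$ also vanish at $-\infty$. Since $0$ is a hyperbolic equilibrium of \eqref{ode}, we get $w\leq Ce^{ts}$ on $\R$ for some $t>0$. If $pt<\mu$, then \eqref{kernel} improves $t$ to $pt$. After decreasing $t$ slightly if necessary, we can therefore reach $pt>\mu$. Then
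\[
w(s)\leq Ce^{\mu s}\int e^{-\mu\sigma}w(\sigma)^p\,d\sigma\leq C'e^{\mu s}.
\]
Thus $\phi=w\Phi$ is bounded and decreasing. As $n>2m$, a cutoff argument shows that it solves \eqref{pde} across the origin in the sense of distributions. It is smooth by elliptic regularity.
\end{proof}

The next lemma uses the Laplace transform in the manner of Diekmann and Kaper \cite{DK}. We write $\hat v(t)=\int_\R e^{ts}v(s)\,ds$ and $g(Y)=(1+Y)^p-1-pY$.

\begin{lemma}\label{uniq}
Let $p\geq p_c$ and let $w\leq1$ be a nonconstant profile. Then $w(-\infty)=0$, and there are $a,\delta>0$ and $a'\in\R$ such that, as $s\to\infty$,
\begin{equation}\label{lead}
1-w(s)=O(e^{-(\ga+\delta)s})+\begin{cases}ae^{-\ga s}&\text{if }p>p_c,\\(as+a')e^{-\ga s}&\text{if }p=p_c.\end{cases}
\end{equation}
Any two such profiles are translates of each other.
\end{lemma}

\begin{proof}
Since $K>0$, we have $w<1$. Integrating $\K(w-w^p)=\K w-w$ gives
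\[
\int_{-R}^R\K(w-w^p)=\E\Bigl[\int_R^{R+\xi}w-\int_{-R}^{-R+\xi}w\Bigr]\leq2\E|\xi|.
\]
So $w-w^p$ is integrable, and the limits $w(\pm\infty)$ exist and lie in $\{0,1\}$. Letting $R\to\infty$, we find $(w(\infty)-w(-\infty))\E\xi>0$. Hence $w(-\infty)=0$ and $w(\infty)=1$.

The function $z=1-w$ is integrable at $+\infty$ and satisfies $z=\K(1-w^p)$. Since $1-w^p\sim pz$ there, we can find $p'>1$ and $R$ such that
\[
\int_s^\infty z\geq p'\int_{s+R}^\infty z\qquad\text{for all large }s.
\]
Therefore $\hat z(t)<\infty$ for small $t>0$. Let $t_0$ be the supremum of the $t$ for which this holds.

Write $z=\K(pz-G)$, where $G=g(-z)$ satisfies $0<G\leq Cz^2$. If $0<t<c_0$ and $\hat z(t)<\infty$, then
\begin{equation}\label{laplace}
(p-q(-t))\,\hat z(t)=\hat G(t)>0.
\end{equation}
This is impossible at $t=\ga$, so $t_0\leq\ga$. For $0<t<t_0$, \eqref{kernel} gives $z\leq p\K z\leq Ce^{-ts}\hat z(t)$. Hence $\hat G$ is holomorphic for $0<\Re t<2t_0$. By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. So \eqref{laplace} and Lemma \ref{roots} force $t_0=\ga$.

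Now invert \eqref{laplace} along $\Re t=\ga-\delta$ and shift the line to $\Re t=\ga+\delta$. This is legitimate because $\hat G$ is bounded between these lines and $\deg q\geq2$. For small $\delta$, the only pole crossed is $\ga$. Since $\hat G(\ga)>0$, its order is exactly one if $p>p_c$ and exactly two if $p=p_c$. This gives \eqref{lead} with $a\neq0$, and $a>0$ because $z>0$.

Finally, translate two such profiles $w_1,w_2$ so that they have the same $a$. Then $v=|w_1-w_2|$ satisfies $v\leq\K(Vv)$ with $V=p\max(w_1,w_2)^{p-1}<p$. Thus
\[
\int e^{ts}(p-V)v\,ds\leq(p-q(-t))\,\hat v(t),\qquad 0<t<\ga.
\]
The right side tends to zero as $t\uparrow\ga$. Indeed, $\hat v$ stays bounded if $p>p_c$, while $\hat v=O((\ga-t)^{-1})$ and $p-q(-t)=O((\ga-t)^2)$ if $p=p_c$. By Fatou's lemma, $v=0$.
\end{proof}

We construct profiles by the following iteration.

\begin{lemma}\label{iter}
Let $w_*$ be a profile with $\inf w_*>0$. Suppose $0<\tau<t<\min(2\tau,c_0)$ and $p\sup w_*^{p-1}<q(-t)$. Let $\eta=\K(pw_*^{p-1}\eta)$ with $0<\eta\leq Ce^{-\tau s}$. Let $w_0$ be continuous, with $0\leq w_0\leq w_*$ and $|w_0-w_*+\eta|\leq Ce^{-ts}$ on $\R$. Then the iterates $w_{l+1}=\K w_l^p$ converge to a profile $w\leq w_*$ with $w=w_*-\eta+O(e^{-ts})$.
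\end{lemma}

\begin{proof}
We have $|w_0^p-w_*^p+pw_*^{p-1}\eta|\leq Ce^{-ts}$. For $s\geq0$ this follows from Taylor's formula, and for $s\leq0$ it holds term by term. Applying $\K$, we get $|w_1-w_0|\leq Ce^{-ts}$. All iterates lie between $0$ and $w_*$, so \eqref{kernel} gives $|w_{l+1}-w_l|\leq C\theta^le^{-ts}$ with $\theta=p\sup w_*^{p-1}/q(-t)<1$. The limit is not identically zero, so it is positive.
\end{proof}

We next find a class of functions that this iteration preserves. Recall the characterization of Stieltjes functions \cite[Chapters 6 and 7]{SSV}. A positive function $h$ on $(0,\infty)$ has the form
\[
h(y)=c+\int_{[0,\infty)}\frac{d\rho(u)}{y+u},\qquad c\geq0,\quad\rho\geq0,
\]
if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\Im h\leq0$ in the upper half-plane. Let $\St_\beta$ be the set of positive functions $F$ for which $-F'/F$ has this form, with $c=0$ and $\rho$ of mass $\beta$. The next lemma may be known to specialists, but we have no reference for it.

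\begin{lemma}\label{tail}
If $\beta>0$ and $F\in\St_{\beta+1}$, then $G(y)=\int_y^\infty F$ belongs to $\St_\beta$.
\end{lemma}

\begin{proof}
The function $F$ extends to the slit plane without zeros, and $h=-F'/F$ satisfies $\zeta h(\zeta)\to\beta+1$ as $\zeta\to\infty$ in any sector $|\arg\zeta|\leq\theta<\pi$. So $F=O(|\zeta|^{-1-\beta/2})$ in such sectors. Hence $G$ extends as well, and it tends to zero at infinity in each of them.

Given $z$ in the upper half-plane, solve $\dot\zeta=1/h(\zeta)$ with $\zeta(0)=z$. In that half-plane, $\Im h<0$ and $\Im(\zeta h)\geq0$. So $\Im\zeta$ increases and $\arg\zeta$ does not. The trajectory thus stays in a closed region where $|1/h|\leq C|\zeta|$, and it exists for all $\tau\geq0$. Along it, $F(\zeta(\tau))=e^{-\tau}F(z)$, so $\zeta(\tau)\to\infty$. Integrating $F$ along this path, we obtain
\[
\frac{G(z)}{F(z)}=\int_0^\infty e^{-\tau}\dot\zeta(\tau)\,d\tau,
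\]
which has positive imaginary part. Therefore $-G'/G=F/G$ is a Stieltjes function. By l'H\^opital's rule, $yF/G\to\beta$ as $y\to\infty$, so its constant is zero and its mass is $\beta$.
\end{proof}

Let $\T_\beta$ be the set of positive functions $f(y)=\exp(-\int\log(1+ty)\,d\rho(t))$, where $\rho$ is a positive measure on $(0,\infty)$ of mass at most $\beta$. Equivalently,
\begin{equation}\label{logder}
f(0+)=1,\qquad -\frac{yf'(y)}{f(y)}=\int\frac{ty}{1+ty}\,d\rho(t).
\end{equation}

\begin{lemma}\label{exist}
If $p\geq p_c$, there is a nonconstant profile $w(s)=f(e^{-\ga s})$ with $f\in\T_{\mu/\ga}$.
\end{lemma}

\begin{proof}
In the variable $y=e^{-\ga s}$, the factors of $\K$ are
\[
\mathcal A_\beta f(y)=\beta y^{-\beta}\int_0^yt^{\beta-1}f(t)\,dt,\qquad
\mathcal B_\sigma f(y)=\sigma y^\sigma\int_y^\infty t^{-\sigma-1}f(t)\,dt,
\]
with $\beta=b_j/\ga$ and $\sigma=c_j/\ga$. Both preserve the condition $f(0+)=1$. Under that condition, \eqref{logder} gives two equivalences:
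\begin{itemize}
\item $f\in\T_\beta$ if and only if $y^{-\beta}f(1/y)\in\St_\beta$;
\item for $\sigma>0$, \eqref{logder} holds with mass exactly $\beta$ if and only if $y^{-\sigma}f(y)\in\St_{\sigma+\beta}$.
\end{itemize}
In the second one, $f(0+)=1$ forces the Stieltjes measure to have an atom of mass exactly $\sigma$ at the origin. Since $y^{-\beta}(\mathcal A_\beta f)(1/y)=\beta\int_y^\infty t^{-\beta-1}f(1/t)\,dt$, Lemma \ref{tail} now yields
\[
\mathcal A_\beta\T_{\beta+1}\subset\T_\beta,\qquad\mathcal B_\sigma\T_\beta\subset\T_\beta.
\]
If $f\in\T_{b_0/\ga}$, then $f^p\in\T_{b_m/\ga}$, because $pb_0=\mu+2m=b_m$. Moreover, $b_{j+1}/\ga<b_j/\ga+1$, because $\ga>2$ by Lemma \ref{roots}. Applying first the operators $\mathcal B$, and then the operators $\mathcal A$ in order of decreasing $j$, we see that $f\mapsto\K f^p$ maps $\T_{\mu/\ga}$ to itself.

We also need compactness. Suppose $f_l\in\T_{\beta_l}$, $\beta_l\to\beta$ and $\inf f_l(1)>0$. By Helly's theorem on $[0,\infty]$ and \eqref{logder}, a subsequence converges locally uniformly on $(0,\infty)$. If the limit has $f(0+)=1$, then the limit measure has no atom at $\infty$, and $f\in\T_\beta$.

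For $p>p_c$, apply Lemma \ref{iter} with $w_*=1$, $\eta=y$, $w_0=(1+\ga y/\mu)^{-\mu/\ga}$ and $\ga<t<\min(2,\ka)\ga$. All iterates lie in $\T_{\mu/\ga}$. Their limit is $1-y+o(y)$, so it also lies in $\T_{\mu/\ga}$.

For $p=p_c$, dilate the functions just found so that $f(1)=\frac12$, and let $p\downarrow p_c$ along a suitable sequence. The limit $f$ is nonincreasing and solves $f(y)=\E f(ye^{-\ga\xi})^p$. So $f(0+)\in[\frac12,1]$ equals its own $p$th power. Hence $f(0+)=1$, and $f$ is as required.
\end{proof}

\begin{lemma}\label{conv}
Let $w$ solve \eqref{ode}, and suppose $Y=w-1=O(e^{-\tau s})$ as $s\to\infty$ for some $\tau>0$. Let $\Lambda$ be the semigroup generated by the roots with real part at most $-\tau$. Then $Y=\sum_{\nu\in\Lambda}P_\nu(s)e^{\nu s}$ for some polynomials $P_\nu$. The series is asymptotic and converges absolutely and uniformly for large $s$. Moreover,
\begin{equation}\label{rec}
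\bigl(q(\nu+\d_s)-p\bigr)P_\nu=\sum_{i\geq2}\binom pi\sum_{\nu_1+\dots+\nu_i=\nu}P_{\nu_1}\cdots P_{\nu_i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal L=q(\d_s)-p$, so that $\mathcal LY=g(Y)$. Call a finite sum of terms $P_\nu(s)e^{\nu s}$ with $\nu\in\Lambda$ a $\Lambda$-sum. We claim that for each $R$ there is a $\Lambda$-sum $S$ with
\begin{equation}\label{approx}
Y-S=O(e^{-Rs}),\qquad g(S)-\mathcal LS=O(e^{-Rs}).
\end{equation}
For $R=\tau$, take $S=0$. If the claim holds for some $R\geq\tau$, then Taylor's formula gives $g(Y)=S_1+O(e^{-(R+\tau)s})$ with a $\Lambda$-sum $S_1$. By variation of constants, $Y=S_2+O(e^{-(R+\tau/2)s})$, where $\mathcal LS_2=S_1$ and each exponent of $S_2$ is a root or lies in $\Lambda$. As $S_2=O(e^{-\tau s})$, it is a $\Lambda$-sum. It satisfies \eqref{approx} with $R+\tau/2$, which proves the claim.

Let $R_0$ exceed the moduli of all roots, and fix any $R>R_0$. On functions that are $O(e^{-Rs})$, the operator $\mathcal L$ has the inverse
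\[
\mathcal Gv(s)=\int_0^\infty\Gamma(\sigma)v(s+\sigma)\,d\sigma,\qquad|\Gamma(\sigma)|\leq Ce^{R_0\sigma}.
\]
Take $S$ as in \eqref{approx} with $R+1$ in place of $R$, and choose $D$ so that its terms satisfy $\deg P_\nu\leq D|\Re\nu|$. For $t\in\{0,R\}$, let $X_t$ consist of the formal series over $\{\nu\in\Lambda:\Re\nu<-t\}$ that obey this degree bound and have finite norm
\[
\|v\|_t=\sum_\nu\sup_{s\geq s_0}e^{ts}|P_\nu(s)e^{\nu s}|.
\]
These are Banach spaces, and $\|uv\|_t\leq\|u\|_0\|v\|_t$. The operator $\mathcal G$ acts term by term on $X_R$, with a bound independent of $s_0$.

The series $S_3=g(S)-\mathcal LS$ lies in $X_R$ for large $s_0$. Indeed, high powers of $S$ lie in $X_R$, and the finitely many other terms with $\Re\nu\geq-R$ cancel by \eqref{approx}. Also, $\|S\|_0$ and $\|S_3\|_R$ tend to zero as $s_0\to\infty$. Since $g$ is holomorphic near $0$ and $g'(0)=0$, the map
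\[
v\mapsto\mathcal G\bigl(S_3+g(S+v)-g(S)\bigr)
\]
is a contraction of the unit ball of $X_R$ for large $s_0$. It also contracts the unit ball of the continuous functions with norm $\sup_{s\geq s_0}e^{Rs}|v|$, where its fixed point is $Y-S$. So $Y-S$ is the sum of the fixed point in $X_R$. Comparing coefficients gives \eqref{rec}. The series is asymptotic because $R$ is arbitrary and the coefficients of such an expansion are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and \eqref{rep} follow from Lemmas \ref{corr}, \ref{uniq} and \ref{exist}. The mass of $\rho$ is exactly $\mu/\ga$ because $0<\phi(0)<\infty$. Part (b) follows from \eqref{lead} and Lemma \ref{conv}, with $\tau$ slightly less than $\ga$.

We turn to (c). By Lemma \ref{roots}, the only elements of $\Lambda$ with $\Re\nu\geq-\ka\ga$ are $-\ka\ga$ and the numbers $-j\ga$ with $j\leq k$. The only roots in $[-2\ell,0]$ are $-\ga$ and $-\ka\ga$, and $q(-(\ka+1)\ga)=q(-2\ell)=1$. Hence \eqref{rec} gives the terms \eqref{c1}--\eqref{c3}. For instance, when $\ka$ is not an integer, it reads $(1-p)P_\nu=p(p-1)a_1B$ at $\nu=-(\ka+1)\ga$. The assertion about $m\leq3$ follows from Lemma \ref{circle}(b); for $m=1$ there are no other roots. It remains to find the signs. If $\ka=1$, then $B<0$ by \eqref{lead}, so assume $\ka>1$.

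Write $\phi/\Phi=f(y)$. By \eqref{rep}, $-\log f$ is a Bernstein function. So there is a nonzero subordinator $(Z_\tau)_{\tau\geq0}$ with $\E e^{-yZ_\tau}=f(y)^\tau$. The equation $f(y)=\E f(ye^{-\ga\xi})^p$ says that $Z_1$ has the same law as $e^{-\ga\xi}Z_p$, with independent factors. We claim that
\begin{equation}\label{moment}
\E Z_1^\ka=\infty.
\end{equation}
Otherwise, $M(\tau)=\E Z_\tau^\ka$ is finite for all $\tau$, and $M(1)=M(p)/q(-\ka\ga)=M(p)/p$. On the other hand, $(z+u)^\ka-z^\ka$ is strictly increasing in $z$ when $u>0$. By independence of increments, $M(\tau+h)-M(\tau)$ is strictly increasing in $\tau$ for each $h>0$. So the increasing function $M$ is strictly convex, with $M(0)=0$. This gives $M(p)>pM(1)$, a contradiction.

Let $l$ be the largest integer less than $\ka$, so that $f=1+\sum_{j\leq l}a_jy^j+o(y^l)$. The functions
\[
R_j(u)=(-1)^{j+1}\Bigl(e^{-u}-\sum_{i\leq j}\frac{(-u)^i}{i!}\Bigr)
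\]
are positive, and $R_j(u)/u^{j+1}$ increases to $1/(j+1)!$ as $u\downarrow0$. By induction and monotone convergence, $Z_1$ has $l$ finite moments and $a_j=(-1)^j\E Z_1^j/j!$ for $j\leq l$. This gives the signs of these coefficients. It also gives
\[
(-1)^{l+1}\Bigl(f(y)-1-\sum_{j\leq l}a_jy^j\Bigr)=\E R_l(yZ_1)>0,
\]
and so $(-1)^{l+1}B\geq0$.

Suppose $B=0$. If $\ka=l+1$, then $\E R_l(yZ_1)=O(y^{l+1})$, which contradicts \eqref{moment}. If $\ka<l+1$, then $\E R_l(yZ_1)=O(y^{\ka+\delta})$ as $y\to0$ for some $\delta>0$, and it is $O(y^l)$ as $y\to\infty$. Hence
\[
\E Z_1^\ka\int_0^\infty R_l(u)u^{-\ka-1}\,du=\int_0^\infty\E R_l(yZ_1)\,y^{-\ka-1}\,dy<\infty,
\]
which again contradicts \eqref{moment}. So $(-1)^{l+1}B>0$, as claimed.

Finally, suppose $\ka$ is not an integer. Then $f$ is $C^k$ up to $y=0$. Let $H$ be the Taylor polynomial of $\log f$ of degree $k$. By \eqref{rep}, its coefficients are $\frac{(-1)^j}{j}\int t^j\,d\rho$. By \eqref{rec}, the number $(q(-(k+1)\ga)-p)a_{k+1}$ is the coefficient of $y^{k+1}$ in
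\[
g(e^H-1)=\sum_{i\geq2}\frac{p^i-p}{i!}H^i.
\]
This coefficient is nonzero and has sign $(-1)^{k+1}$. Since $q(-(k+1)\ga)<p$ by Lemma \ref{roots}, we conclude that $(-1)^ka_{k+1}>0$.
\end{proof}

\section{Arbitrary radial solutions}\label{all}
We now drop the assumption $\phi\leq\Phi$. In its place, we use an explicit upper bound in terms of the constant
\begin{equation}\label{A}
A=\frac{n+2m}{2J},\qquad J=\binom{2m-2}{m-1}\prod_{|j|<m}(n+2j)^{-1}.
\end{equation}

\begin{lemma}\label{bound}
Every profile satisfies $pQ(\mu)w^{p-1}\leq A$.
\end{lemma}

\begin{proof}
Since $e^{-\mu s}w$ decreases and $p\mu=b_m$, we have $w(\sigma)^p\geq w(s)^pe^{b_m(\sigma-s)}$ for $\sigma<s$. The function $e^{b_ms}1_{s<0}$ is the Green function of $b_m-\d_s$. Hence the identity
\[
\mu w-w'=Q(\mu)\prod_{j=1}^{m-1}(b_j-\d_s)^{-1}\prod_{j=0}^{m-1}(c_j+\d_s)^{-1}w^p
\]
gives $\mu w-w'\geq Q(\mu)J'w^p$, where $J'$ is the value at $0$ of the Green function of $\prod_{j=1}^m(b_j-\d_s)\prod_{j=0}^{m-1}(c_j+\d_s)$. The Green functions of these two products, evaluated at $-\sigma$ and $\sigma>0$ respectively, are $e^{-b_1\sigma}$ and $e^{-c_0\sigma}$ times $(1-e^{-2\sigma})^{m-1}/(2^{m-1}(m-1)!)$. So
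\[
J'=\frac{1}{4^{m-1}(m-1)!^2}\int_0^\infty e^{-(n-2m+2)\sigma}(1-e^{-2\sigma})^{2m-2}\,d\sigma=J.
\]
For $u=e^{-\mu s}w$, we therefore have $(u^{1-p})'\geq(p-1)JQ(\mu)e^{2ms}$. Integrating from $-\infty$ gives $Q(\mu)w^{p-1}\leq\mu/J$. It remains to note that $p\mu<(n+2m)/2$.
\end{proof}

The next lemma is a version of the circle criterion of control theory \cite{Za}.

\begin{lemma}\label{inj}
Let $m\in\{2,3\}$, and let $\la=\mu+1$ or $\la=-2\ell-\mu-1$. Suppose $q(\d_s)v=Vv$ on $\R$, where $0\leq Q(\mu)V\leq A$. If $e^{-\la s}v\in L^2(\R)$, then $v=0$.
\end{lemma}

\begin{proof}
For either value of $\la$, \eqref{sym} gives $Q(\mu)q(\la+i\om)=Q(-1\mp i\om)$. The function $u=e^{-\la s}v$ solves $q(\la+\d_s)u=Vu$. With $\mathcal F$ the unitary Fourier transform and $\theta<1$ as in Lemma \ref{circle}(a), we get
\[
\int Vu^2=\int\Re\frac1{q(\la+i\om)}\,|\mathcal F(Vu)|^2\,d\om\leq\frac{\theta Q(\mu)}{A}\int V^2u^2\leq\theta\int Vu^2.
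\]
So $Vu=0$, and then $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose two positive radial solutions agree at the origin. The difference $v$ of their profiles is bounded, and it is $O(e^{(\mu+2)s})$ as $s\to-\infty$. By Lemma \ref{bound} and the mean value theorem, Lemma \ref{inj} applies with $\la=\mu+1$. So $v=0$. Together with Theorem \ref{main}, this also proves (a).

For (b), we first show that $w\to1$. For $m=2$ this is in \cite{GG}, and for $m=3$ the argument is a radial counterpart of the monotonicity formula of \cite{LWZ}. Write $q(\la)=q_0(\la^2)-\la q_1(\la^2)$. Since $q_1(0)=\E\xi>0$, Lemma \ref{phase} shows that the polynomial $q_1(-\om^2)$ is bounded below on $\R$ by some $\delta>0$. Multiplying \eqref{ode} by $w'$ gives
\[
\mathcal E'=w'q_1(\d_s^2)w',\qquad\mathcal E=\frac{w^2}2-\frac{w^{p+1}}{p+1}+\text{a quadratic form in }w',\dots,w^{(2m-1)}.
\]
Let $\chi$ be a cutoff that equals $1$ on $[-R,R]$ and vanishes outside $[-R-1,R+1]$. Plancherel's theorem, applied to $\chi w'$, yields
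\[
\mathcal E(R)-\mathcal E(-R)\geq\delta\int_{-R}^R(w')^2-C\sum_{j=1}^{2m-1}\sup_{R\leq|s|\leq R+1}|w^{(j)}(s)|^2.
\]
Thus $w'\in L^2$. By interpolation, $w',\dots,w^{(2m)}$ tend to zero at $\pm\infty$, so $w(\infty)$ exists and lies in $\{0,1\}$. The same inequality now gives $\mathcal E(\infty)>\mathcal E(-\infty)=0$. Hence $w(\infty)=1$.

By Lemma \ref{circle}(b), the equilibrium $1$ is hyperbolic. So $Y=w-1$ decays exponentially, and Lemma \ref{conv} gives the series and the stated form of its leading term. Suppose $a=0$, and put $\la=-2\ell-\mu-1$. By \eqref{rec} and Lemma \ref{circle}(b), $P_\nu=0$ whenever $\Re\nu\geq\la$. Hence $e^{-\la s}Y\in L^2(\R)$. Now $q(\d_s)Y=VY$ with $V=(w^p-1)/(w-1)$, and $0\leq Q(\mu)V\leq A$ by Lemma \ref{bound} applied to the profiles $w$ and $1$. Lemma \ref{inj} gives $Y=0$, contrary to $w(-\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
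We first find small periodic solutions of \eqref{ode}. Take $p'$, $p''$, $\om(p)$ and $\Theta$ as in Lemma \ref{hopf}, and let
\[
\Omega=\{(p,\om):p'\leq p\leq p'',\ |\om-\om(p)|\leq\delta\}.
\]
For small $\delta$, we have $\Theta<2\pi$ on the side $p=p'$ and $\Theta>2\pi$ on the side $p=p''$. Also, $q(il\om)\neq p$ on $\Omega$ for all integers $l\neq\pm1$, since $q(0)=1$ and $|q(i\om)|$ increases with $|\om|$.

We seek $w_*=1+\varepsilon\cos\om s+\varepsilon^2\chi(\om s)$, where $\chi$ is real, $2\pi$-periodic and has no Fourier modes $\pm1$. For small $\varepsilon$, the contraction principle in the algebra of absolutely convergent Fourier series solves the equations for all modes $l\neq\pm1$. The resulting $\chi$ is continuous in $(p,\om)\in\Omega$ and bounded uniformly in $\varepsilon$. The equation for the remaining modes has the form $q(i\om)=p+O(\varepsilon)$, with a continuous error. It holds if
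\[
\log\frac{|q(i\om)|}{p}+i(2\pi-\Theta)=\log(1+O(\varepsilon)).
\]
The real part of the left side has opposite signs on the sides $\om=\om(p)\pm\delta$. The imaginary part has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem, there is a solution $(p,\om)\in\Omega$ for each small $\varepsilon$. This gives a nonconstant profile $w_*=1+O(\varepsilon)$ of period $T=2\pi/\om$.

Let $\varepsilon\to0$ along a sequence for which $(p,\om)$ converges, and let $\ga$ and $\ka>1$ refer to the limit. By Lemma \ref{roots}, $e^{-\ga T}$ is a simple Floquet multiplier of the limiting equation $q(\d_s)\eta=p\eta$. So for small $\varepsilon$, the equation $q(\d_s)\eta=pw_*^{p-1}\eta$ has a solution $\eta=e^{-\tau s}\psi(s)$, with $\tau$ close to $\ga$ and $\psi$ a $T$-periodic function close to $1$. Moreover, $\eta=\K(pw_*^{p-1}\eta)$, because the difference is annihilated by $q(\d_s)$ and is $O(e^{-\tau s})$ on all of $\R$.

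Fix $t$ with $\ga<t<\min(2,\ka)\ga$. For small $\varepsilon$, Lemma \ref{iter} applies with $w_0=\max(w_*-\eta,0)$. It gives a profile $w\leq w_*$ with $w=w_*-\eta+O(e^{-ts})$, and $w<w_*$ because $K>0$.

The inequality $w_0(s-T)\leq w_0(s)$ passes to all iterates, and so to $w$. Therefore $w(s-lT)$ decreases, as $l\to\infty$, to a continuous periodic solution $w_\infty<w_*$ of $w_\infty=\K w_\infty^p$. The number $h=\max w_\infty/w_*$ satisfies $h<1$ and $h\leq h^p$, so $h=0$. Thus $w(-\infty)=0$, and Lemma \ref{corr} provides the required solution of \eqref{pde}.
\end{proof}

\section{Facts about the characteristic polynomial}\label{facts}
Put $h_j=\frac{n-2m}2+2j$, so that $b_j=h_j-\ell$ and $c_j=h_j+\ell$. Since $p=b_m/b_0$, we have
\begin{equation}\label{sym}
Q(\mu)q(\la)=\prod_{j=0}^{m-1}\bigl(h_j^2-(\la+\ell)^2\bigr),\qquad pQ(\mu)=\prod_{j=0}^{m-1}(b_j+2)c_j.
\end{equation}
In particular, $q$ is symmetric about $-\ell$. Roots are counted with multiplicity.

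\begin{lemma}\label{roots}
There is $p_c\in(\frac{n+2m}{n-2m},\infty]$ such that $q(-\ell)-p$ has the sign of $p-p_c$. If $p\geq p_c$, then the following hold.
\begin{itemize}
\item[(a)] The interval $I=(-c_0,\mu)$ contains $[-2\ell,0]$ and exactly two roots $-\ka\ga\leq-\ga$. They satisfy $(\ka+1)\ga=2\ell$ and $\ga>2$, and they coincide only if $p=p_c$. One has $q>p$ between them and $q<p$ at the other points of $I$ that are not roots.
\item[(b)] Of the other roots, $m-1$ have real part greater than $-\ga$, and $m-1$ have real part less than $-\ka\ga$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{sym}, $pQ(\mu)$ is a strictly log-concave function of $\mu\in[0,h_0]$. At $\mu=h_0$, it exceeds the constant $Q(\mu)q(-\ell)=\prod h_j^2$. This proves the first assertion.

On $I$, the polynomial $q$ is positive, increases up to $-\ell$ and then decreases, with $q(0)=q(-2\ell)=1$. Moreover,
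\[
\prod_j(1+2/b_j)=p=q(-\ga)<\prod_j(1+\ga/b_j),
\]
so $\ga>2$. This proves (a). If $-\ka\ga\leq\la\leq-\ga$ and $\om\neq0$, then $|q(\la+i\om)|>q(\la)\geq p$. Part (b) follows by symmetry.
\end{proof}

\begin{lemma}\label{circle}
Let $m\in\{2,3\}$ and let $A$ be as in \eqref{A}.
\begin{itemize}
\item[(a)] There is $\theta\in(0,1)$ such that $A\Re\bigl(1/Q(-1+i\om)\bigr)\leq\theta$ for all real $\om$.
\item[(b)] Exactly $m-1$ roots have real part greater than $\mu+1$, and exactly $m-1$ have real part less than $-2\ell-\mu-1$. If $p<p_c$, the other two are $-\ell\pm i\om$ for some $\om>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $m=2$. Then $A=(n-2)n(n+2)(n+4)/4$ and
\[
Q(-1+i\om)=-(1+\om^2)(n-1-i\om)(n-3-i\om).
\]
Its real part is positive only if $\om^2>D=(n-1)(n-3)$. In that case, $1+\om^2>(n-2)^2$ and
\[
A\Re\frac1{Q(-1+i\om)}\leq\frac{A(\om^2-D)}{(n-2)^2(\om^2+D)^2}\leq\frac{A}{8D(n-2)^2}=\frac{n(n+2)(n+4)}{32(n-1)(n-2)(n-3)}.
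\]
For $n\geq5$, this is at most $315/768$.

Suppose $m=3$, and put $N=n-3\geq4$. Then
\begin{gather*}
A=\tfrac1{12}(N^2-1)(N+3)(N+5)(N+7)(N+9),\\
Q(-1+i\om)=-(1+\om^2)(3+i\om)(N+2-i\om)(N-i\om)(N-2-i\om).
\end{gather*}
The real part of $-Q(-1+i\om)/(1+\om^2)$ is $3N(N^2-4)+(3N^2-9N-4)\om^2-\om^4$. This is concave in $\om^2$ and positive at $\om=0$. At $\om^2=N^2$, it equals $2N(N^3-3N^2-2N-6)>0$. So we need only consider $|\om|>N$. There, the inequality $|u+iv|\geq(|u|+|v|)/\sqrt2$ gives $|Q(-1+i\om)|\geq2N^3(N^2-1)(N+3)$. Hence
\[
\frac{A}{|Q(-1+i\om)|}\leq\frac{(N+5)(N+7)(N+9)}{24N^3}\leq\frac{1287}{1536}.
\]
This proves (a).

For (b), note that $pQ(\mu)\leq\prod(h_j+1)^2\leq A$ by \eqref{sym}. So by (a), the equation $q(\la)=c$ has no solution on the line $\Re\la=\mu+1$ for any $c\in[0,p]$. When $c=0$, exactly $m-1$ solutions lie to the right of this line, namely $b_1,\dots,b_{m-1}$. The same count thus holds when $c=p$, and the second count follows by symmetry. Finally, $q(-\ell+i\om)$ is real and tends to $+\infty$ with $\om$, while $q(-\ell)<p$ if $p<p_c$.
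\end{proof}

For $\om>0$, we write $q(i\om)=|q(i\om)|e^{-i\Theta}$, where
\[
\Theta=\Theta(p,\om)=\sum_{j=0}^{m-1}\Bigl(\arctan\frac\om{b_j}-\arctan\frac\om{c_j}\Bigr).
\]

\begin{lemma}\label{phase}
If $m\in\{2,3\}$ and $p<p_c$, then $0<\Theta<\pi$ for all $\om>0$.
\end{lemma}

\begin{proof}
The $j$th term lies in $(0,\frac\pi2)$, which settles the case $m=2$. Its tangent is $2\ell\om/(h_j^2-\ell^2+\om^2)$, so the term is at most $\arcsin(\ell/h_j)$. Since $\arcsin\frac34+\arcsin\frac35<\frac\pi2$, for $m=3$ it suffices to show that $h_1\geq4\ell/3$ and $h_2\geq5\ell/3$.

If $\ell\leq6$, this follows from $h_j>\ell+2j$. Suppose $\ell>6$. As $p<p_c$, \eqref{sym} gives $(h_j+2-\ell)(h_j+\ell)>h_j^2$ for some $j$. Hence $h_2>\ell(\ell-2)/2>2\ell$, and so $h_1>2\ell-2>4\ell/3$.
\end{proof}

\begin{lemma}\label{hopf}
Let $\om(p)$ be the unique positive solution of $|q(i\om)|=p$. If $m\geq12$ and $n$ is sufficiently large, there are exponents $p_c<p'<p''$ such that
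\[
\Theta(p',\om(p'))<2\pi<\Theta(p'',\om(p'')).
\]
\end{lemma}

\begin{proof}
For fixed $p$, we have $c_j\to\infty$ and $q(-\ell)\to\infty$ as $n\to\infty$. So it suffices to find $p'<p''$ for the limiting problem, in which $\Theta=\sum\arctan(\om/b_j)$ and $\om=\om(p)$ solves
\[
\prod_{j=0}^{m-1}|b_j+i\om|=p\prod_{j=0}^{m-1}b_j=\prod_{j=1}^mb_j.
\]
As $p\to1$, each ratio $\om/b_j$ tends to zero, so $\Theta\to0$. As $p\to\infty$, we have $b_j\to2j$, so $\om/2$ tends to the positive solution $u$ of $\prod_{j=0}^{m-1}|j+iu|=m!$. Now
\[
\frac1{m!^2}\prod_{j=0}^{m-1}|j+2i|^2=\frac4{m^2}\prod_{j=1}^{m-1}\Bigl(1+\frac4{j^2}\Bigr)
\]
is less than $31/36$ at $m=12$, and it decreases with $m$ from there on. Hence $u>2$, and the limit of $\Theta$ is at least
\[
\frac\pi2+\sum_{j=1}^{11}\arctan\frac2j>\frac\pi2+4.76>2\pi.\qedhere
\]
\end{proof}

\end{document}
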